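\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc]{mathpazo}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Cycs}{Cycs}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{The Grinberg--Liber equality via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s$ be a vertex of a balanced digraph. Count the sets of $k$ arcs that
have a prescribed set of cycles and provide every vertex with a path to $s$.
Grinberg and Liber proved that the result is the same for all $s$. We give a
one-page proof of their theorem. We view an arc set as the zero set of a
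nonnegative weighting of the arcs, and move the root by reweighting with
shortest-path distances. This changes neither the weight of any cycle nor, in
a balanced digraph, the total weight.
\end{abstract}

\section{The theorems}

All digraphs in this note are finite and may have loops and parallel arcs.
Walks, paths and cycles are directed, and $\NN=\{0,1,2,\ldots\}$. We write
$\deg^-v$ and $\deg^+v$ for the numbers of arcs entering and leaving a vertex
$v$. A digraph is \emph{balanced} if these two numbers agree at every vertex.
A vertex is a \emph{to-root} if it can be reached from every vertex by a path.

Throughout, \textbf{$D$ is a balanced digraph} with vertex set $V$ and arc set
$A$. We use the terminology of Grinberg and Liber \cite{GriLib26}. For
$B\subseteq A$, let $\Cycs B$ be the set of those cycles of $D$ whose arcs all
lie in $B$. Call $B$ an \emph{$s$-preconvergence} if the vertex $s$ is a
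to-root of the subdigraph $(V,B)$, and an \emph{$s$-convergence} if moreover
$\Cycs B=\varnothing$. Let $\gamma_k(s)$ count the $s$-convergences with $k$
arcs, and let $\delta_k(s)$ count the $s$-preconvergences with $k$ arcs.

The three theorems below are Theorems 1.1, 1.3 and 1.5 of \cite{GriLib26}. Our
contribution is the proof.

\begin{theorem}\label{thm.gamma}
We have $\gamma_k(s)=\gamma_k(t)$ for all $k\in\NN$ and $s,t\in V$.
\end{theorem}

\begin{example}\label{exa.1}
The running example of \cite{GriLib26} has vertices $1,2,3,4$ and arcs
\[
1\xrightarrow{a}2,\quad 2\xrightarrow{b}1,\quad 2\xrightarrow{c}3,\quad
3\xrightarrow{d}4,\quad 4\xrightarrow{e}2,\quad 1\xrightarrow{f}4,\quad
4\xrightarrow{g}1.
\]
Writing sets as words, its $1$-convergences are $bde$, $bdg$, $cdg$, $bcdg$,
$bdeg$, and its $3$-convergences are $ace$, $acg$, $cef$, $acef$, $aceg$. Each
list has three sets of size $3$ and two of size $4$.
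\end{example}

The same equality holds when cycles are allowed:

\begin{theorem}\label{thm.delta}
We have $\delta_k(s)=\delta_k(t)$ for all $k\in\NN$ and $s,t\in V$.
\end{theorem}

The main theorem refines both statements. For $Z\subseteq\Cycs A$, let
$\gamma_{k,Z}(s)$ count the $s$-preconvergences $B$ with $|B|=k$ and
$\Cycs B=Z$.

\begin{theorem}\label{thm.gen}
We have $\gamma_{k,Z}(s)=\gamma_{k,Z}(t)$ for all $k\in\NN$, all
$Z\subseteq\Cycs A$ and all $s,t\in V$.
\end{theorem}

Taking $Z=\varnothing$ gives Theorem~\ref{thm.gamma}, and summing over all $Z$
gives Theorem~\ref{thm.delta}. So only Theorem~\ref{thm.gen} needs a proof.

\section{Particular cases and earlier proofs}

None of the results mentioned in this section is used in our proof.

\begin{enumerate}
\item As explained in \cite[\S 2]{GriLib26}, Theorem~\ref{thm.gamma} contains
the root-independence of the numbers of spanning arborescences of a balanced
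digraph \cite{AarBru51}, of acyclic orientations of a graph with a given unique
sink \cite{GreZas83}, and of $s$-convergences of maximum size \cite{PerPha15}.

\item The numbers $\delta_k(s)$ count the faces of the dual complex of a
branching greedoid (of $D$ with its arcs reversed), so they carry the same
information as its greedoid polynomial. Perrot and Pham \cite{PerPha16} and
Chan \cite{Chan18} used sandpiles to show that this polynomial is independent
of the root, and Chan gave a root-free definition of it. Thus
Theorem~\ref{thm.delta} follows from their work.

\item T\'othm\'er\'esz \cite{Tothme22} reproved that result by showing that
the complements of the spanning arborescences with a given root triangulate
the root polytope of the cographic matroid. This is the earlier work closest to
ours. Summed over all $Z$, our identity \eqref{eq.main} is her theorem in
another language (see Remark~4 in Section~\ref{sec.rem}). Our argument needs no
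polytopes or matroids, and it keeps track of $Z$.

\item The only earlier proof of Theorem~\ref{thm.gen} that we know is in
\cite[\S 3]{GriLib26}. It works with two roots $s$ and $t$ at once, and with
the auxiliary family of arc sets in which each vertex reaches at least one of
them. This family is partitioned twice, according to the vertices that reach
$s$ and according to those that reach $t$. For each bipartition of $V$, the
corresponding parts are counted by deleting and reinserting arcs of the cut,
which requires checking the effect on both reachability sets and on the cycles.
The theorem then follows by subtraction.
\end{enumerate}

The proof below treats a single root. It has no auxiliary two-root family, no
decomposition along cuts and no subtraction of counts, and the cycles are taken
care of by a telescoping sum. Its one tool is reweighting by shortest-path
distances, a standard device in network algorithms (see Edmonds and Karp
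\cite{EdmKar72} and Johnson \cite{Johnso77}). We claim no novelty for this
device, only for its application to Theorem~\ref{thm.gen}.

\section{The proof}

A \emph{weighting} is a map $w:A\to\NN$. Its \emph{total} is
$|w|=\sum_{a\in A}w(a)$, and its \emph{zero set} is
$B_w=\{a\in A\mid w(a)=0\}$. The \emph{weight} $w(\mathbf p)$ of a walk
$\mathbf p$ is the sum of the values of $w$ along it. We call $w$
\emph{$s$-rooted} if $B_w$ is an $s$-preconvergence, that is, if every vertex
has a walk of weight $0$ to $s$.

For $h:V\to\ZZ$, define $\partial h:A\to\ZZ$ by $\partial h(a)=h(v)-h(u)$ when
$a$ is an arc from $u$ to $v$. Since $D$ is balanced,
\begin{equation}\label{eq.bal}
\sum_{a\in A}\partial h(a)=\sum_{v\in V}h(v)\,(\deg^-v-\deg^+v)=0.
\end{equation}
Call two weightings $w$ and $w'$ \emph{equivalent} if $w'=w+\partial h$ for
some $h:V\to\ZZ$. This is an equivalence relation, because $\partial$ is
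additive. If $w'=w+\partial h$, then telescoping gives
\begin{equation}\label{eq.tel}
w'(\mathbf p)=w(\mathbf p)+h(v)-h(u)
\qquad\text{for every walk $\mathbf p$ from $u$ to $v$.}
\end{equation}

\begin{lemma}\label{lem.inv}
Equivalent weightings $w$ and $w'$ satisfy $|w|=|w'|$ and
$\Cycs B_w=\Cycs B_{w'}$.
\end{lemma}

\begin{proof}
The totals agree by \eqref{eq.bal}. By \eqref{eq.tel}, each cycle has the same
weight under $w$ and $w'$, and $\Cycs B_w$ is the set of cycles of $w$-weight
$0$.
\end{proof}

\begin{lemma}\label{lem.rep}
If $s$ is a to-root of $D$, then each equivalence class contains exactly one
$s$-rooted weighting.
\end{lemma}

\begin{proof}
\emph{Existence.} Given a weighting $w$, let $h(v)$ be the least weight of a
walk from $v$ to $s$; thus $h(s)=0$. Every arc $a$ from $u$ to $v$ satisfies
$h(u)\le w(a)+h(v)$, so $w'=w+\partial h$ is nonnegative and hence a weighting.
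If $\mathbf p$ is a walk from $v$ to $s$ with $w(\mathbf p)=h(v)$, then
$w'(\mathbf p)=0$ by \eqref{eq.tel}. So $w'$ is $s$-rooted.

\emph{Uniqueness.} Let $w$ and $w'=w+\partial h$ both be $s$-rooted, and let
$v\in V$. Applying \eqref{eq.tel} to a walk from $v$ to $s$ of $w$-weight $0$
gives $h(s)-h(v)\ge0$. Applying it to one of $w'$-weight $0$ gives
$h(s)-h(v)\le0$. So $h$ is constant, and $w'=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
If $D$ has no to-root, then all the numbers $\gamma_{k,Z}(s)$ are $0$. So
assume that it has one. Then every vertex $s$ is a to-root. This is well known,
and also follows from \eqref{eq.bal}: the indicator function $h$ of the
vertices that reach $s$ satisfies $\partial h\le0$, hence $\partial h=0$, hence
$h$ is constantly $1$, as $D$ is weakly connected.

Let $c_{n,Z}$ be the number of equivalence classes of weightings $w$ with
$|w|=n$ and $\Cycs B_w=Z$; this makes sense by Lemma~\ref{lem.inv}. Consider
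the formal power series $y=q+q^2+q^3+\cdots$. A weighting with zero set $B$ is
a choice of a positive integer for each arc outside $B$, so the sum of
$q^{|w|}$ over these weightings is $y^{|A|-|B|}$. Therefore, for every $s\in V$,
\begin{equation}\label{eq.main}
\sum_{k=0}^{|A|}\gamma_{k,Z}(s)\,y^{|A|-k}
\;=\sum_{\substack{w\text{ is $s$-rooted;}\\ \Cycs B_w=Z}}q^{|w|}
\;=\;\sum_{n\in\NN}c_{n,Z}\,q^n,
\end{equation}
where the second equality is Lemma~\ref{lem.rep}. The right-hand side does not
involve $s$. The powers of $y$ are linearly independent, since $y^j$ has lowest
term $q^j$. Hence $\gamma_{k,Z}(s)$ is independent of $s$ for $k\le|A|$. For
$k>|A|$, it is $0$.
\end{proof}

\section{Further remarks}\label{sec.rem}

\textbf{1.} For strongly connected $D$, the proof gives an explicit bijection
from the $s$-rooted to the $t$-rooted weightings: send $w$ to $w+\partial h$,
where $h(v)$ is the $w$-distance from $v$ to $t$. Its inverse is the same rule
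with $s$ in place of $t$.

In Example~\ref{exa.1}, take $s=1$ and $t=3$, and let $w$ be $0$ on the
$1$-convergence $bdg$ and $1$ elsewhere. The distances from $1,2,3,4$ to $3$
are $2,1,0,2$, so we obtain
\[
\begin{array}{c|ccccccc}
 & a&b&c&d&e&f&g\\ \hline
w & 1&0&1&0&1&1&0\\
w+\partial h & 0&1&0&2&0&1&0
\end{array}
\]
The total is still $4$, and the new zero set is the $3$-convergence $aceg$.
Note that the size of the zero set has changed. Thus we have a bijection
between weightings, not between the arc sets themselves, and this is why the
proof ends with a comparison of coefficients.

\bigskip

\noindent\textbf{2.} The right-hand side of \eqref{eq.main} is also unaffected
by reversing all arcs. This has the following consequence, whose sum over all
$Z$ was obtained in \cite{Tothme22}.

\begin{corollary}
Let $k\in\NN$, $Z\subseteq\Cycs A$ and $s\in V$. Then $\gamma_{k,Z}(s)$ also
counts the sets $B\subseteq A$ with $|B|=k$ and $\Cycs B=Z$ that contain a path
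\emph{from} $s$ to every vertex.
\end{corollary}

\begin{proof}
Let $D'$ be the balanced digraph obtained from $D$ by reversing all arcs, and
identify each cycle of $D$ with its reversal in $D'$. The sets in question are
counted by the number $\gamma_{k,Z}(s)$ of $D'$. If $D$ is not strongly
connected, then neither $D$ nor $D'$ has a to-root (by the first paragraph of
the proof of Theorem~\ref{thm.gen}), and both counts are $0$. Otherwise,
\eqref{eq.main} holds for both digraphs. Reversal only changes the sign of
$\partial$, so $D$ and $D'$ have the same equivalence classes and the same
numbers $c_{n,Z}$. Now compare coefficients of the powers of $y$.
\end{proof}

\bigskip

\noindent\textbf{3.} Balance enters the proof only through \eqref{eq.bal}.
Instead, let $D$ be any digraph with a positive integer circulation $\ell$,
meaning that $\ell:A\to\{1,2,\ldots\}$ has the same sum over the incoming arcs
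as over the outgoing arcs at each vertex. Then
$\sum_{a\in A}\ell(a)\,\partial h(a)=0$. The same proof, with
$\sum_{a\in A}\ell(a)w(a)$ in place of $|w|$, shows that
\[
\sum_{\substack{B\text{ is an $s$-preconvergence;}\\ \Cycs B=Z}}\ \
\prod_{a\in A\setminus B}\frac{q^{\ell(a)}}{1-q^{\ell(a)}}
\]
is independent of $s$.

\bigskip

\noindent\textbf{4.} Here is the translation to \cite{Tothme22}, for a strongly
connected balanced $D$ with at least one arc. Let $M$ be the matrix whose rows
are the signed incidence vectors of the fundamental cycles of a spanning tree
of the underlying undirected graph. The cographic root polytope $Q$ is the
convex hull of the columns of $M$. Two weightings are equivalent exactly when
they have the same image under $M$. As $M$ is totally unimodular, the classes
of total $n$ correspond to the lattice points of $nQ$. Thus the sum of
\eqref{eq.main} over all $Z$ is the Ehrhart series of $Q$, and
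Lemma~\ref{lem.rep} is the lattice-point form of T\'othm\'er\'esz's
triangulation.

\end{document}
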